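\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathbf{I}}
\newcommand{\pis}{\pi^*}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\cost}{\mathrm{Cost}}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}

\title{Sharp Lower Bounds on Metropolized Hamiltonian Monte Carlo\\ for Well-Conditioned Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

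\begin{document}
\maketitle

\begin{abstract}
We study how many gradient queries Metropolized Hamiltonian Monte Carlo (HMC), with a fixed step size and $K$ leapfrog steps per iteration, needs to sample a density on $\R^d$ with condition number $\kappa$ from an $\exp(d)$-warm start. For $K=1$, which is the Metropolis-adjusted Langevin algorithm (MALA), Lee, Shen and Tian proved a lower bound of $\Omega(\kappa d/\log^2 d)$. We improve it to $\Omega(\kappa d)$ and extend it to all $K\le\sqrt{d/\log d}$. For arbitrary $K$ we prove a lower bound of $\Omega(\kappa d^{4/5})$, where the known bound was $\widetilde\Omega(\kappa\sqrt d)$. When $\kappa\ge d^{7/2}$, we show that the first bound is tight up to a constant and the second up to a factor $\log d$. In that regime HMC is therefore polynomially faster than MALA, with no assumption on third derivatives. Some condition on $\kappa$ is needed for tightness: we also prove a lower bound of $d^{5/6-o(1)}$ for bounded $\kappa$.
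\end{abstract}

\tableofcontents

\section{Introduction}

MALA and HMC are standard methods for sampling a density $\pis\propto\exp(-f)$ on $\R^d$ given access to $f$ and $\nabla f$. Their usual benchmark is the family of \emph{well-conditioned} densities, for which $f$ is $C^2$ and all eigenvalues of $\nabla^2f$ lie in $[1,\kappa]$. The starting distributions that are easy to write down for this family have exponentially large warmness, so it matters how the chains behave from such starts.

For MALA this is understood up to logarithmic factors. It needs $\tO(\kappa d)$ iterations \cite{CDWY20,LST20}, and the main theorem of Lee, Shen and Tian \cite{LST21} is a lower bound of $\Omega(\kappa d/\log^2d)$. HMC takes $K$ leapfrog steps before each Metropolis test, and is MALA when $K=1$. For general $K$, the same paper gives a relaxation time bound corresponding to $\widetilde\Omega(\kappa\sqrt d)$ gradient queries. This leaves a gap of $\sqrt d$ in the answer to the following question.
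\begin{center}
\emph{How much can additional leapfrog steps reduce the cost\\ of sampling a well-conditioned density?}
\end{center}
The known speedups for HMC use bounds on third derivatives. One might therefore expect the $\kappa d$ barrier to hold for every $K$. We show that it holds up to $K\approx\sqrt d$, but not in general beyond that point.

\subsection{Our results}

We assume throughout that $d$ is large and $10\le\kappa\le d^{10}$. (The exponent $10$ only affects constants; \cite{LST21} assumes $\kappa=O(d^4)$.) The \emph{mixing time} is the number of iterations needed to come within total variation distance $1/e$ of $\pis$. For a step size $\eta$ and a step count $K$, define
\[
\cost(\eta,K):=K\cdot\sup_{\id\preceq\nabla^2f\preceq\kappa\id}\ \ \sup_{\exp(d)\text{-warm starts}}\ \text{mixing time of HMC}.
\]
As usual for upper bounds, the chain is lazy: it stays put with probability $\frac12$. Our lower bounds hold with or without laziness.

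\begin{theorem}\label{thm:lower}
For every step size $\eta$ and step count $K$,
\[
\cost(\eta,K)=\Omega\left(\kappa\cdot\max\left\{\min\left\{d,\ \frac{d^{3/2}}{K\sqrt{\log d}}\right\},\ \left(K^2d\log d\right)^{1/3}\right\}\right).
\]
In particular, the cost is $\Omega(\kappa d)$ for all $K\le\sqrt{d/\log d}$, and $\Omega(\kappa d^{4/5})$ for all $K$.
\end{theorem}

The case $K=1$ removes both logarithms from \cite[Theorem 3]{LST21}. Ignoring logarithms, the coefficient of $\kappa$ in Theorem~\ref{thm:lower} is
\[
R(K):=\begin{cases}d&K\le d^{1/2},\\ d^{3/2}/K& d^{1/2}\le K\le d^{7/10},\\ (K^2d)^{1/3}&K\ge d^{7/10}.\end{cases}
\]
Our second result shows that none of the three pieces can be improved.

\begin{theorem}\label{thm:upper}
For every $K\le d^{0.99}$ there is a step size $\eta$ with
\[\cost(\eta,K)=O\left((\kappa\log d+d^{7/2})\,R(K)\right).\]
For every $K\le\sqrt d$ there is a step size with $\cost(\eta,K)=O((\kappa+d^{7/2})\,d)$.
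\end{theorem}

\begin{corollary}
Let $\kappa\ge d^{7/2}$. Then $\inf_\eta\cost(\eta,K)=\Theta(\kappa d)$ for every $K\le\sqrt{d/\log d}$, including MALA, and
\[\Omega(\kappa d^{4/5})\le\inf_{\eta,K}\cost(\eta,K)\le O(\kappa d^{4/5}\log d).\]
\end{corollary}

We do not expect the threshold $d^{7/2}$ to be optimal, and we do not determine the best cost for small $\kappa$. Our last result shows that the threshold cannot be dropped.

\begin{theorem}\label{thm:small}
Uniformly in $\eta$, $K$ and $\kappa\ge10$, we have $\cost(\eta,K)\ge d^{5/6-o(1)}$.
\end{theorem}

\subsection{Technical overview}

Rescale so that $\|\nabla^2f\|\approx1$, and let $T=K\eta$ be the integration time. The chain needs about $\kappa T^{-2}\log d$ iterations to move along flat directions. As in \cite{LST21}, the task is to find the largest $T$ for which no warm start is trapped by rejections. We show that this is governed by
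\[\Gamma:=\eta^2d\min\{K,\sqrt d\}+\eta T^5d.\]

\paragraph{Lower bounds.} The energy error of the leapfrog integrator is essentially the error of the trapezoid rule along the trajectory, which is $O(\eta^2d)$ per step. To make it large, we put ripples in $f$ that slope downhill exactly where the gradient will be queried. From a suitable start, the position reveals the elapsed time well enough to do this for about $\sqrt d$ steps. This gives the first term of $\Gamma$. Later on, the trajectory meets the ripples at a random phase. We then use two groups of ripples, as in a klystron: the first slightly bunches many independent phases, and the second turns the bunching into a systematic gain of energy. This gives the second term.

\paragraph{Upper bound.} For every $f$, we show that the energy error averaged over a two-parameter family of velocities is $O(\Gamma\log d)$. The gradient along the trajectory approximately solves a transport equation in the two parameters, and an averaging lemma supplies the cancellation. Since only the mean is controlled, the acceptance probability may still be polynomially small at some points. We show that this costs only an additive $\mathrm{poly}(d)$ in the mixing time. Without third derivatives we cannot compare proposals from nearby points in total variation, so we use a gradient estimate for the transition operator instead.

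\subsection{Prior work}

\paragraph{Lower bounds.} The closest work is \cite{LST21}. Besides the results above, its Appendix B proves a bound of $\widetilde\Omega(\kappa d/K)$ queries for $K=O(d^{0.099})$. We take from it the dichotomy between trapped and slow chains, the energy identity \eqref{eq:energy}, and the description of Gaussian trajectories by Chebyshev polynomials. Cosine perturbations of a Gaussian were used for MALA in \cite{CLA21,LST21,WSC22}. Qin \cite{Qin26} bounds the worst-case spectral gap of MALA by $O(\max\{\log(\kappa d)/(\kappa d),e^{-cd}\})$ for all $\kappa$ bounded away from $1$. Bou-Rabee \cite{BR26} proves a lower bound of $\widetilde\Omega(\kappa^{2/3})$ for HMC with random integration times. We know of no bound for all fixed $K$ beyond $\widetilde\Omega(\kappa\sqrt d)$.

\paragraph{Upper bounds.} From a polynomially warm start, MALA needs $\widetilde\Theta(\kappa\sqrt d)$ iterations \cite{CLA21,WSC22,CG23}. Faster rates for multi-step HMC were proved in \cite{CDWY20,CGJ23,BR26} under Lipschitz conditions on the Hessian. Our lower bounds are specific to the algorithm. They can be avoided by randomizing the step size \cite{Qin26}, at least for the spectral gap, or by first running an unadjusted chain \cite{AC24,ZAC26}.

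\section{Preliminaries}

\subsection{Notation}

We write $|\cdot|$ for the Euclidean norm and $\gamma$ for the standard Gaussian measure. The symbols $\lesssim$, $\asymp$ and $O(\cdot)$ hide absolute constants, $\tO$ also hides powers of $\log d$, and $o(\cdot)$ refers to $d\to\infty$. ``With high probability'' (w.h.p.) means with probability $1-O(d^{-20})$. A start $\mu$ is $\beta$-warm if $d\mu/d\pis\le\beta$. Rescaling $x$ and $\eta$ together does not change the chain, so we may replace $[1,\kappa]$ by any interval whose endpoints have ratio $\kappa$.

\subsection{Hamiltonian Monte Carlo}

From $x_0=x$, HMC draws $v_0=v\sim\gamma$ and computes, for $0\le k<K$,
\[p_k=v_k-\tfrac\eta2\nabla f(x_k),\qquad x_{k+1}=x_k+\eta p_k,\qquad v_{k+1}=p_k-\tfrac\eta2\nabla f(x_{k+1}).\]
Each step preserves volume in $(x,v)$. Let $H(x,v)=f(x)+\frac12|v|^2$ and $\Delta(x,v)=H(x_K,v_K)-H(x,v)$. The chain moves to $x_K$ with probability $\min\{1,e^{-\Delta}\}$. We write $\cP$ for the proposal kernel, $\cT$ for the non-lazy transition kernel, which is reversible for $\pis$, and $\acc(x)=\E_v\min\{1,e^{-\Delta}\}$. We put $t_k=k\eta$ and $T=K\eta$. Expanding $|v_{k+1}|^2-|v_k|^2$ around $p_k$ gives
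\begin{equation}\label{eq:energy}
\begin{gathered}
\Delta=\sum_{k<K}D_k+\frac{\eta^2}8\left(|\nabla f(x_K)|^2-|\nabla f(x_0)|^2\right),\\
D_k:=f(x_{k+1})-f(x_k)-\tfrac12\ip{\nabla f(x_k)+\nabla f(x_{k+1})}{x_{k+1}-x_k}.
\end{gathered}
\end{equation}
Quadratic terms of $f$ contribute nothing to $D_k$. The next fact follows from the discrete Gr\"onwall inequality, applied to the recursion and its derivative.

\begin{fact}\label{fact:gronwall}
Let $\|\nabla^2f\|\le2$, $T\le2$ and $\ell=|v|+|\nabla f(x)|$. Then $|p_k|,|v_k|,|\nabla f(x_k)|\lesssim\ell$, the first derivatives of $x_k,p_k,v_k$ in $(x,v)$ are $O(1)$, and
\[\|\partial_xx_k-\id\|\lesssim t_k^2,\qquad\|\partial_vx_k-t_k\id\|\lesssim t_k^3,\qquad|\Delta|\lesssim K\eta^2\ell^2,\qquad|\nabla\Delta|\lesssim\ell.\]
\end{fact}

Call a start \emph{cold} if it is $e^d$-warm and at total variation distance at least $\frac12$ from $\pis$. In $n$ iterations the chain moves with probability at most $n\,\E_\mu\acc$. Hence, from a cold start $\mu$,
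\begin{equation}\label{eq:trap}\text{mixing time}\ge\frac1{8\,\E_\mu\acc}.\end{equation}
We say that the chain is \emph{trapped} if $\Delta\ge20\log d$ w.h.p.\ from some cold start. Its mixing time is then at least $d^{14}$.

\subsection{Logconcave measures}

\begin{fact}\label{fact:lc}
Let $\nu\propto e^{-f}$ on $\R^d$, where $f$ is $C^2$ and $\varsigma^{-2}\id\preceq\nabla^2f\preceq L\id$.
\begin{enumerate}
\item[(a)] $\E_\nu e^{(f-\min f)/2}\le2^d$ and $|\nabla f|^2\le2L(f-\min f)$.
\item[(b)] The Langevin semigroup $P_t$ of $\nu$ satisfies $|\nabla P_tu|\le P_t|\nabla u|$, $\|\nabla P_tu\|_\infty\le\|u\|_\infty/\sqrt{2t}$, and $\int|u-P_tu|\,d\nu\le\sqrt{2t}\int|\nabla u|\,d\nu$.
\item[(c)] $\inf_c\int|u-c|\,d\nu\lesssim\varsigma\int|\nabla u|\,d\nu$. If $\nu(Y)=p\le\frac34$, the points outside $Y$ at distance less than $t$ from $Y$ have measure $\gtrsim p\min\{1,\frac t\varsigma\sqrt{\log(1/p)}\}$.
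\item[(d)] $\nu*\mathcal N(0,t\id)$ is $(\varsigma^2+t)^{-1}$-strongly logconcave.
\end{enumerate}
\end{fact}

The first claim of (a) follows from convexity, by substituting $(x+x^*)/2$ for $x$, where $x^*$ is the mode. The second is standard. For (b) see \cite{Led04,BGL14}. Part (c) follows from Gaussian isoperimetry \cite{BL96}, and (d) from the Brascamp--Lieb inequality \cite{BGL14}.

\section{Lower bounds for HMC on Gaussians}

Let $f=\frac12|x|^2$. As observed in \cite{LST21}, the iterates are $\bar x_k=\alpha_kx+\beta_kv$, where $\alpha_k$ and $\beta_k/\eta$ are Chebyshev polynomials in $1-\eta^2/2$. They satisfy $1-\alpha_k^2=(1-\eta^2/4)\beta_k^2$. If $\eta\ge2$ then $|\beta_K|\ge\eta$. If $\eta<2$ then
\begin{equation}\label{eq:cheb}\alpha_k=\cos k\theta,\qquad\beta_k=\frac{\eta\sin k\theta}{\sin\theta},\qquad\theta:=2\arcsin\frac\eta2.\end{equation}
When $K\theta\le\frac32$, we have $T\le\frac32$, $\alpha_k\gtrsim1$, $\beta_k\asymp t_k$ and $\beta_K\ge\eta$.

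\begin{lemma}\label{lem:big}
Fix $\eta_0\in(0,1]$. If $\eta\ge\eta_0$ and $|\beta_K|\ge\eta_0$, the chain with target $\gamma$ is trapped.
\end{lemma}
\begin{proof}
Start from $\mathcal N(0,\frac14\id)$, which is $2^d$-warm, and let $\eps=\eta_0^2/10$. W.h.p.\ $|x|^2\le d/2$, $|v|^2\ge0.9d$ and $|\ip xv|\le\eps|x||v|$. Since $\alpha_K^2\ge1-\beta_K^2$,
\[|x_K|^2-|x|^2\ge-(\beta_K^2+\eps)|x|^2+(1-\eps)\beta_K^2|v|^2\ge\beta_K^2d/4.\]
By \eqref{eq:energy}, $\Delta\ge\eta_0^4d/32$.
\end{proof}

The next lemma uses rotational symmetry, and so needs no control of the rejections.

\begin{lemma}\label{lem:slow}
If $K\theta\le\frac32$, the chain with target $\gamma$ has mixing time $\gtrsim\min\{T^{-2}\log d,\,d^{14}\}$ from some $e^d$-warm start.
\end{lemma}
\begin{proof}
Start from $\gamma$ conditioned on the cone $\{\ip x{e_1}\ge|x|/2\}$, which has measure at least $e^{-d}$. Let $X_j$ be the chain, $\omega_j=X_j/|X_j|$, and $\vartheta_j$ the angle between $\omega_j$ and $\omega_{j+1}$. By symmetry $|X_j|$ is a Markov chain, and it starts in stationarity. So with probability $1-o(1)$, each of the first $d^{14}$ iterations has $|X_j|\ge\sqrt d/2$, $|v|\le2\sqrt d$ and $|\ip v{\omega_j}|\le d^{1/4}$. Whether or not the proposal is accepted, $\vartheta_j$ is then acute with $\tan\vartheta_j\lesssim T$, so $\cos\vartheta_j\ge e^{-O(T^2)}$.

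Condition on $X_0$ and on all the radii and angles. By symmetry, $\omega_{j+1}=\omega_j\cos\vartheta_j+\zeta_j\sin\vartheta_j$, where given the past $\zeta_j$ is a uniform unit vector orthogonal to $\omega_j$. Hence $\ip{\omega_n}{e_1}$ has mean at least $\frac12e^{-O(nT^2)}$. Its variance satisfies $V_{j+1}\le V_j\cos^2\vartheta_j+\frac{\sin^2\vartheta_j}{d-1}$, so $V_n\le\frac1{d-1}$. For $n\le\min\{cT^{-2}\log d,d^{14}\}$ with $c$ small, Chebyshev's inequality gives $\ip{\omega_n}{e_1}\ge d^{-1/3}$ with probability $1-o(1)$. This event has measure $o(1)$ under $\gamma$.
\end{proof}

For the lower bounds we take the allowed Hessian eigenvalues to be $[5/\kappa,5]$, which contains $[\frac12,5]$.

\begin{corollary}\label{cor:reduce}
Fix $\eta_0\in(0,1]$. Either $\cost(\eta,K)\gtrsim Kd^{14}$, or
\begin{equation}\label{eq:reduce}\eta\le\eta_0,\qquad K\theta\le\tfrac32,\qquad\cost(\eta,K)\gtrsim\kappa KT^{-2}\log d.\end{equation}
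\end{corollary}
\begin{proof}
On $\frac\lambda2|x|^2$, the chain is a rescaling of the chain on $\frac12|x|^2$ with step size $\eta\sqrt\lambda$. If $5\eta^2\ge4$, apply Lemma~\ref{lem:big} with $\lambda=5$. Otherwise let $\theta(\lambda)=2\arcsin(\eta\sqrt\lambda/2)$. By convexity, $\theta=\theta(1)\le\theta(5)/\sqrt5$. If $K\theta(5)\ge\pi$, some $\lambda\in[1,5]$ therefore has $K\theta(\lambda)\in\pi\mathbb N$. Then $x_K=\pm x$, and the chain never leaves a centered ball of measure $\frac12$; this is the resonance found in \cite{LST21}. In the remaining case $K\theta\le\pi/\sqrt5\le\frac32$. Apply Lemma~\ref{lem:big} with $\lambda=1$ if $\eta\ge\eta_0$, and Lemma~\ref{lem:slow} with $\lambda=5/\kappa$ otherwise.
\end{proof}

\section{Lower bounds for HMC on well-conditioned distributions}

In this section $K\le d$, $K\theta\le\frac32$, and $f=\frac12|x|^2+\phi$ with $\|\nabla^2\phi\|\le\frac12$. Our trajectories will have $\nabla\phi(x_0)=0$. Variation of constants and \eqref{eq:energy} then give
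\begin{align}
x_k&=\bar x_k-\eta\sum_{1\le j<k}\beta_{k-j}\nabla\phi(x_j),\label{eq:duhamel}\\
\Delta&=\mathcal W+\phi(x_K)-\phi(x_0)+\frac{\eta^2}8\left(|\nabla f(x_K)|^2-|\nabla f(x_0)|^2\right),\label{eq:work}
\end{align}
where $\mathcal W:=-\frac12\sum_{k<K}\ip{\nabla\phi(x_k)+\nabla\phi(x_{k+1})}{x_{k+1}-x_k}$. We make $\mathcal W$ large.

\subsection{Accumulating error over $\sqrt{d/\log d}$ steps}

\begin{proposition}\label{prop:A}
There are constants $c_1,c_2>0$ with the following property. If an integer $1\le J\le K$ satisfies $J\le c_1\sqrt{d/\log d}$ and $J^3\eta^2\le c_1$, then for some $\phi$ and some cold start, $\Delta\ge c_2J\eta^2d$ w.h.p.
\end{proposition}
\begin{proof}
Let $s=J\eta$, so that $s^2\le c_1/J$. Define
\[q(x)=\frac1d\sum_{i\le d}\cos\frac{[x]_i}s,\qquad m_k=\frac12e^{-k^2/(2J^2)}.\]
Then $|\nabla q|\le1/(s\sqrt d)$ and $\|\nabla^2q\|\le1/(s^2d)$. Call $k$ \emph{active} if $J/2\le k\le J$. For active $k$ we have $|m_k-m_{k\pm1}|\ge\frac1{30J}$. Fix a smooth $\psi$ supported in $[-\frac1{100},\frac1{100}]$ with $\psi(u)=u$ for $|u|\le\frac1{200}$, and set
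\[\phi(x)=\eps\eta^2d\sum_{k\text{ active}}\psi\big(J(q(x)-m_k)\big).\]
The summands have disjoint supports, so $|\phi|\lesssim\eps\eta^2d$, $|\nabla\phi|\lesssim\eps\eta\sqrt d$ and $\|\nabla^2\phi\|\lesssim\eps$. Fix $\eps$ so that $\|\nabla^2\phi\|\le\frac12$. The constant $c_1$ is chosen afterwards.

Let $\mu$ have density proportional to $\prod_i(1+\cos([x]_i/s))$ with respect to $\gamma$. Its warmness is at most $2^de^{2\|\phi\|_\infty}\le e^d$. By Hoeffding's inequality, $\{q\ge\frac14\}$ has measure $1-o(1)$ under $\mu$ and $o(1)$ under $\pis$. So $\mu$ is cold.

\emph{The value of $q$ tracks the step number.} Since $\alpha_k\gtrsim1$, the Gaussian characteristic function gives
\[\E\,q(\bar x_k)=\frac12\exp\left(-\frac{\beta_k^2+(1-\alpha_k)^2}{2s^2}\right)+O\big(e^{-c/s^2}\big).\]
The main term decreases in $k$, and equals $m_k+O(s^2)$ for $k\le J+1$. W.h.p.\ each $q(\bar x_k)$ is within $O(\sqrt{\log d/d})=O(c_1/J)$ of its mean. We claim that then
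\begin{equation}\label{eq:track}
q(x_k)=m_k+O(\sqrt{c_1}/J)\quad(k\le J+1),\qquad q(x_k)\le m_{J+1}+O(\sqrt{c_1}/J)\quad(k>J+1).
\end{equation}
Suppose this holds before step $k$. Then only active $j$ contribute to \eqref{eq:duhamel}, so $|x_k-\bar x_k|\lesssim Jk\eta^3\sqrt d$. Hence $|q(x_k)-q(\bar x_k)|\lesssim k\eta^2\lesssim\eta\le\sqrt{c_1}/J$, which completes the induction.

\emph{Each active step gains energy.} For active $k$, \eqref{eq:track} gives $\nabla\phi(x_k)=\eps\eta^2dJ\,\nabla q(x_k)$. W.h.p.\ $|x|,|v|\lesssim\sqrt d$. So $x_k=x+t_kv+O(s^2\sqrt d)$, and each step adjacent to $x_k$ equals $\eta(v+O(s\sqrt d))$. The inner product of $-\nabla\phi(x_k)$ with such a step is therefore
\[\eps\eta^2d\left(\frac1d\sum_i[v]_i\sin\left(\frac{[x]_i}s+\frac kJ[v]_i\right)+O(s)\right).\]
The summands are independent and sub-Gaussian, with mean $\frac k{2J}e^{-k^2/(2J^2)}+O(s^2)\ge\frac15$. So w.h.p.\ all these inner products are at least $\eps\eta^2d/6$. There are at least $J/2$ active indices, which gives $\mathcal W\ge\eps J\eta^2d/24$.

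It remains to bound the other terms of \eqref{eq:work}. By \eqref{eq:track}, $\phi(x_0)=0$ and $|\phi(x_K)|\lesssim\sqrt{c_1}\,\eta^2d$. Also $|\nabla f(x_K)|^2-|\nabla f(x_0)|^2=|\bar x_K|^2-|x|^2+O(\eta d)$. The variable $|\bar x_K|^2-|x|^2$ has nonnegative mean, because $\E_\mu|x|^2\le d$ and $\beta_K^2\ge1-\alpha_K^2$. It is within $o(d)$ of its mean w.h.p. So the other terms sum to at least $-O(\sqrt{c_1})\eta^2d$, and we take $c_1$ small.
\end{proof}

\subsection{Accumulating error over the whole trajectory}

\begin{proposition}\label{prop:B}
If $K\ge d^{2/3}$ and $\eta T^5d\ge\log^2d$, the chain is trapped for some $\phi$.
\end{proposition}

We use the following starts here and in Section~\ref{ssec:small}. Suppose $\phi$ depends only on a block $x'$ of $o(d/\log d)$ coordinates, and $\|\phi\|_\infty=o(d)$. Let $|c|\le\sqrt d$, and condition $\pis$ on $\{|x'-c|\le1/d\}$. This event has probability $o(1)$, and at least $e^{-d/2-o(d)}$, so the start is cold. By Fact~\ref{fact:gronwall}, replacing $x'$ by $c$ changes $\Delta$ by $o(1)$ w.h.p. We call this \emph{starting at $x'=c$}.

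\begin{proof}
The hypotheses give $T^6\ge K/d\ge d^{-1/3}$ and $\eta\lesssim d^{-2/3}$. Let $n=\lceil T^{-4}\log^{3/2}d\rceil$. Then
\begin{equation}\label{eq:small}
\sqrt{\frac{\log d}n},\qquad\frac{\sqrt n\log d}{\eta Td},\qquad\frac{\sqrt n\log d}{T^2\sqrt d},\qquad\frac1K\qquad\text{are all }o(T^2).
\end{equation}

\emph{The potential.} Write the first $n+1$ coordinates as $(z,y_1,\dots,y_n)$, and start at $z=\sqrt d$, $y=0$. Put $\rho=\eta T\sqrt d\le1$, $s=\rho/\sqrt n$, and
\[\tau(z)=\arccos\frac z{\sqrt d},\qquad\Theta_i(x)=\frac{2\pi\tau(z)}\theta+\frac{Ty_i}{s\sin\tau(z)}.\]
Fix nonzero smooth $h_1,h_2\ge0$ supported in $[0.2,0.4]$ and $[0.6,0.8]$ respectively, and a smooth compactly supported $\chi$ equal to $1$ on $[-1,1]$. For a small constant $\eps$, let
\[\phi(x)=\eps s^2\sum_{i\le n}\chi\Big(\frac{y_i}{\log d}\Big)\left[h_1\Big(\frac{\tau(z)}{K\theta}\Big)\cos\Theta_i+h_2\Big(\frac{\tau(z)}{K\theta}\Big)\sin\Theta_i\right],\]
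extended by zero. On the support, $\sin\tau\asymp T$, $|\tau'|\asymp\eta/\rho$ and $|\tau''|\lesssim\eta^2/(T\rho^2)$. For $|y_i|\lesssim\log d$, the third quantity in \eqref{eq:small} shows that the second term of $\Theta_i$ has $z$-derivative $o(T^2/\rho)$. It follows that each summand has bounded derivatives up to order two in the variables $(z/\rho,y_i/s)$. Since $ns^2=\rho^2$,
\[|\phi|\lesssim\eps,\qquad|\partial_z\phi|\lesssim\eps\rho,\qquad|\partial_{y_i}\phi|\lesssim\eps s,\qquad\|\nabla^2\phi\|\lesssim\eps.\]
By \eqref{eq:duhamel}, $|z_k-\bar z_k|\lesssim\eps T^2\rho$ and $|y_{k,i}-\bar y_{k,i}|\lesssim\eps T^2s$. The one-step increments of these differences obey the same bounds divided by $K$.

\emph{The unperturbed phases.} Let $b_0,\dots,b_n$ be the first $n+1$ coordinates of $\eta v/\sin\theta$. They are all $O(\sqrt{\log d})$ w.h.p. We have $\bar z_k=\sqrt d\cos k\theta+b_0\sin k\theta$ and $\bar y_{k,i}=b_i\sin k\theta$. Only indices $k\in[0.1K,0.9K]$ can meet the support of $\phi$, and from now on $k$ is in this range. Taylor expansion gives $\tau(\bar z_k)=k\theta-b_0/\sqrt d+O(\frac{\log d}{Td})$. By the second quantity in \eqref{eq:small},
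\[\Theta_i(\bar x_k)=2\pi k+\vartheta_i+o(T^2),\qquad\vartheta_i:=-\frac{2\pi b_0}{\theta\sqrt d}+\frac{Tb_i}s.\]
Given $b_0$, the $\vartheta_i$ are independent Gaussians with standard deviation at least $T/s\gtrsim d^{1/6}$. By Hoeffding's inequality, w.h.p.
\begin{equation}\label{eq:equi}\text{the averages over $i$ of }\cos\vartheta_i,\ \sin\vartheta_i,\ \cos2\vartheta_i,\ \sin2\vartheta_i\text{ are }o(T^2).\end{equation}

\emph{The perturbed phases.} The displacement bounds give $\Theta_i(x_k)=2\pi k+\vartheta_i+\delta_{k,i}$, where
\[\delta_{k,i}=c_k+\frac{T(y_{k,i}-\bar y_{k,i})}{s\sin k\theta}+o(T^2)=O(\eps T^2),\]
and $c_k=O(\eps T^2)$ does not depend on $i$. Consequently
\[-\partial_{y_i}\phi(x_k)=\frac{\eps sT}{\sin k\theta}\big(h_1(k/K)\sin\vartheta_i-h_2(k/K)\cos\vartheta_i+O(\eps)\big).\]
Substituting this into \eqref{eq:duhamel} yields
\[
\delta_{k,i}=c_k+\eps\big(B_{1,k}\sin\vartheta_i-B_{2,k}\cos\vartheta_i\big)+O(\eps^2T^2),\qquad B_{l,k}:=\frac{\eta T^2}{\sin k\theta}\sum_{1\le j<k}\frac{\beta_{k-j}h_l(j/K)}{\sin j\theta}.
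\]
Here $0\le B_{l,k}\lesssim T^2$. Moreover $B_{2,k}=0$ for $k\le0.4K$, and $B_{1,k}\gtrsim T^2$ for $k\ge0.6K$. Expand to first order in $\delta_{k,i}$ and use \eqref{eq:equi}. The common shift $c_k$ drops out, leaving
\[\frac1n\sum_i\cos\Theta_i(x_k)=-\frac\eps2B_{1,k}+O(\eps^2T^2),\qquad\frac1n\sum_i\sin\Theta_i(x_k)=-\frac\eps2B_{2,k}+O(\eps^2T^2).\]

\emph{The energy error.} The vector $\frac12(x_{k+1}-x_{k-1})$ has $z$-component $-\sqrt d\,\theta\sin(k\theta)(1+o(T^2))$, and its $y_i$-components are $O(\eta\sqrt{\log d})$. By \eqref{eq:small}, the derivative of $\Theta_i$ along this vector is $2\pi+o(T^2)$. The derivatives of the factors $h_l$ along it are $O(1/K)$. Hence
\[\mathcal W=\eps\rho^2\sum_k\Big[\pi\eps\big(h_2(k/K)B_{1,k}-h_1(k/K)B_{2,k}\big)+O(\eps^2T^2)\Big]\gtrsim\eps^2\rho^2KT^2=\eps^2\eta T^5d\]
for $\eps$ small. In \eqref{eq:work} we have $\phi(x_0)=\phi(x_K)=0$, and the last term is $O(\eta^2d)=o(1)$. So $\Delta\gtrsim\log^2d$ w.h.p.
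\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

The claimed bound is $O(Kd^{11})$. So we may assume that no admissible target traps the chain, and that \eqref{eq:reduce} holds with $\eta_0=\sqrt{c_1}$. If $K>d$, then \eqref{eq:reduce} already suffices. Let $K\le d$.

Put $C=20/c_2$ and $J_0=\min\{K,\lfloor c_3\sqrt{d/\log d}\rfloor\}$, where $c_3\le c_1$ and $2Cc_3^2\le c_1$. Suppose $J_0\eta^2d\ge C\log d$, and take the least $J$ with $J\eta^2d\ge C\log d$. Either $J=1$ or $J\eta^2d\le2C\log d$. In both cases $J^3\eta^2\le c_1$, so Proposition~\ref{prop:A} traps the chain. Therefore $J_0\eta^2d<C\log d$, and \eqref{eq:reduce} gives $\cost\gtrsim\kappa dJ_0/K$. This is the first term of the maximum.

The first term is the larger one when $K<d^{2/3}$. For $K\ge d^{2/3}$, Proposition~\ref{prop:B} forces $T^6\le K\log^2d/d$, and \eqref{eq:reduce} gives $\cost\gtrsim\kappa(K^2d\log d)^{1/3}$. Finally, the maximum is at least $d^{4/5}$ because
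\[\left(\frac{d^{3/2}}{K\sqrt{\log d}}\right)^{2/5}\left((K^2d\log d)^{1/3}\right)^{3/5}=d^{4/5}.\tag*{$\square$}\]

\subsection{Proof of Theorem~\ref{thm:small}}\label{ssec:small}

Here we reject all velocities except those whose length lies in a small exceptional set. Fix a small $\delta>0$, on which constants may depend. By Theorem~\ref{thm:lower} and Corollary~\ref{cor:reduce}, we may assume $K\theta\le\frac32$, $K\ge d^{2/3}$ and $K/T^2\le d^{5/6}$. Thus $K\lesssim d^{5/6}$ and $K\eta^2d\ge d^{1/6}$. Put
\[n=\lfloor d/\log^2d\rfloor,\qquad M=d^{1/6-\delta},\qquad\lambda=K/\sqrt n\ge M,\qquad N=\lceil\lambda^2/M^2\rceil.\]

\emph{The potential.} Let $a_0,a_1,\dots,a_N$ be independent and uniform in $[-2\log d,2\log d]$. Let $\chi$ be smooth, even and supported in $[-1,1]$, with $\chi(0)=1$. Set
\[h(u)=(\log d)^3\,\chi(u/\lambda)\Big(\E e^{-ia_0u}-\frac1N\sum_{l=1}^Ne^{-ia_lu}\Big).\]
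By Hoeffding's inequality on a polynomially fine grid, we can fix $a_1,\dots,a_N$ so that $|h|,|h'|=\tO(M/\lambda)$ everywhere. Define $\varphi$ on $[0,\infty)$ by $\varphi(0)=0$ and
\[\varphi'(r)=-u'(r)\,\mathrm{Re}\big[e^{2\pi i\tau(r)/\theta}h(u(r))\big],\qquad\tau(r)=\arcsin\frac r{\sqrt n},\qquad u(r)=\frac{2\pi\tan\tau(r)}{\theta\sqrt n},\]
with $\varphi'=0$ once $u(r)$ exceeds $\lambda$. On the support of $\varphi'$ we have $\tau\le K\theta/(2\pi)$ and $u'\asymp1/(\eta n)$. Hence
\[|\varphi|=\tO(M),\qquad|\varphi'|=\tO(\eta d^{1/2-\delta}),\qquad|\varphi''|=\tO\big(M/(K\eta^2d)\big)=o(1).\]
Also $\varphi'(0)=0$, and one integration by parts gives $\varphi(\infty)=\tO(M/\sqrt d)$. Let $x'$ be the first $n$ coordinates and $\phi(x)=\varphi(|x'|)$. This is a $C^2$ function with Hessian $o(1)$. Start at $x'=0$.

\emph{Good velocities.} Write $\eta|v'|/\sin\theta=\sqrt n+a$. The variable $a$ has a bounded density, and $|a|\le\log d$ w.h.p. Call $a$ \emph{good} if
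\[|a|\le\log d,\qquad\min_{l\ge1}|a-a_l|\ge\frac{d^{\delta/2}}\lambda,\qquad\sum_{l\ge1}\frac1{|a-a_l|}\le\lambda.\]
By a union bound and Markov's inequality, $a$ fails to be good with probability $\tO(d^{\delta/2}N/\lambda)$. For good $a$ and all $U\ge0$,
\begin{equation}\label{eq:fourier}\mathrm{Re}\int_0^\infty e^{iau}h(u)\,du=\frac\pi4\log^2d+o(1),\qquad\Big|\int_0^Ue^{iau}h(u)\,du\Big|=\tO\Big(1+\frac{M^2}\lambda\Big).\end{equation}
The first identity is Fourier inversion, since $h(-u)=\overline{h(u)}$ and $\widehat\chi$ decays rapidly. The second follows from $|\int_0^Ue^{itu}\chi(u/\lambda)\,du|\lesssim\min\{\lambda,1/|t|\}$.

\emph{The energy error.} Let $a$ be good. The block $x'$ moves along the ray through $v'$. Let $r_k$ be its position on the ray and $\xi=\max_k|r_k-(\sqrt n+a)\sin k\theta|$. By \eqref{eq:duhamel}, $\xi=o(\eta\sqrt n)$, and the steps adjacent to $r_k$ have length $\sqrt n\,\theta\cos(k\theta)(1+\tO(d^{-1/2}))$. Only $k\le K/2$ meet the support of $\varphi'$. For these $k$, Taylor expansion gives
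\[2\pi\tau(r_k)/\theta=2\pi k+a\,u(r_k)+\tO(\zeta),\qquad\zeta:=\frac Kd+\frac\xi{\eta\sqrt d}.\]
Let $S_m=-\sum_{k\le m}\varphi'(r_k)\sqrt n\,\theta\cos k\theta$ for $m\le K/2$. The points $u(r_k)$ have spacing $\asymp n^{-1/2}$, so comparison with a Riemann sum gives
\[S_m=\mathrm{Re}\int_0^{u(r_m)}e^{iau}h(u)\,du+\tO(M\zeta).\]
Summation by parts in \eqref{eq:duhamel} gives $\xi\lesssim Tn^{-1/2}\max_m|S_m|$. With \eqref{eq:fourier}, this yields $\zeta=\tO\big(\frac Kd(1+\frac{M^2}\lambda+M\zeta)\big)$. Since $MK/d\lesssim d^{-\delta}$, we conclude that $M\zeta=\tO(MK/d+M^3/\sqrt d)=\tO(d^{-\delta})$.

Thus $\mathcal W=\frac\pi4\log^2d+o(1)$, and the other terms of \eqref{eq:work} are $o(1)$ w.h.p. By \eqref{eq:trap},
\[\cost(\eta,K)=\widetilde\Omega\big(K\lambda d^{-\delta/2}/N\big)=\widetilde\Omega\big(d^{5/6-5\delta/2}\big).\tag*{$\square$}\]

\section{Upper bound on the mean energy error}

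We now show that no potential has a much larger mean energy error than those of Propositions~\ref{prop:A} and~\ref{prop:B}. In this section $\|\nabla^2f\|\le1$, $T\le1$ and $\sqrt d\le K\le d$. Hence $\eta\sqrt d\le1$ and $\Gamma=\eta^2d^{3/2}+\eta T^5d$. Fix a smooth function $\chi(a,b)$ supported in $[-1,1]^2$ with $\int\chi^2=1$.

\begin{proposition}\label{prop:mean}
Let $F=-\nabla f(x)$ and suppose $|F|,|\bar v|\le10\sqrt d$. For $v(a,b)=\bar v+(a\bar v+bF)/\sqrt d$,
\[\left|\iint\chi(a,b)^2\,\Delta(x,v(a,b))\,da\,db\right|\lesssim\Gamma\log d.\]
\end{proposition}

Below, $\|\cdot\|$ is the $L^2$ norm in $(a,b)$, or in the Fourier variable $\xi=(\xi_a,\xi_b)$.

\subsection{An averaging lemma}

The following is a discrete analogue of velocity averaging \cite{GLPS88}. Its proof uses the summation by parts behind the Kusmin--Landau inequality for exponential sums.

\begin{lemma}\label{lem:avg}
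Let $I\subset[m,2m]$ be an interval of integers, with $m\ge1$, and let $\sigma\ge m^{-1/2}$. Let $\lambda(\xi)>0$. Let $\theta_k(\xi)$ be real and monotone in $k$, with $|\theta_k-\theta_{k-1}|\asymp\lambda/m$. Suppose that vector-valued functions $(y_k)_{k\in I}$ satisfy $\|(1+\lambda)y_k\|\lesssim1$, and that $e_k:=y_{k+1}-e^{i\theta_k}y_k$ satisfies $\|e_k\|\lesssim\sigma$. Then $\|\sqrt\lambda\sum_{k\in I}y_k\|\lesssim m\sqrt\sigma$.
\end{lemma}
\begin{proof}
Fix $\xi$ and let $\delta=(1+\lambda)\sigma$. We claim that
\begin{equation}\label{eq:KL}
\lambda\Big|\sum_ky_k\Big|^2\lesssim m(1+\lambda)\sum_k\Big(\delta|y_k|^2+\frac{|e_k|^2}\delta\Big)+\frac\lambda{\delta^2}\left(|y_{\min I}|^2+|y_{\max I}|^2\right).
\end{equation}
For $\delta\ge1$ this is Cauchy--Schwarz. Otherwise let $\mu_k=(1+\delta-e^{i\theta_k})^{-1}$, so that $|\mu_k|^{-1}\asymp\delta+\mathrm{dist}(\theta_k,2\pi\mathbb Z)$. The $\theta_k$ lie in an interval of length $O(\lambda)$, and have spacing $\asymp\lambda/m\le\delta^2$. Therefore
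\[\sum_k|\mu_k|^2\lesssim\frac{m(1+\lambda)}{\lambda\delta},\qquad|\mu_k-\mu_{k-1}|\lesssim\delta|\mu_k|.\]
Now sum the identity $y_k=\mu_k(\delta y_k+e_k)+\mu_k(y_k-y_{k+1})$, treat the last term by parts, and apply Cauchy--Schwarz. This proves \eqref{eq:KL}. Its right side has integral $O(m^2\sigma+\sigma^{-2})=O(m^2\sigma)$.
\end{proof}

\subsection{A transport equation for the gradient}

All quantities are now functions of $(a,b)\in[-1,1]^2$, and $\partial$ stands for $\partial_a$ or $\partial_b$. Let $x(t)$ be the piecewise linear path with $x(t_k)=x_k$. Put $G(t)=\nabla f(x(t))+F$ and $G_k=G(t_k)$. By Fact~\ref{fact:gronwall},
\[G(0)=0,\qquad|p_k|,|\dot G|\lesssim\sqrt d,\qquad|\partial p_k|\lesssim1,\qquad|\partial G(t)|\lesssim t.\]
Define
\[\cD_t=\sqrt d\,(t^{-1}\partial_a+\partial_b),\qquad\sigma(t)=t^2+\eta\sqrt d/t.\]
Note that $\cD_t(tv)=\bar v+tF$, and that $\sigma(t)\ge d^{-1/2}$ for $t\le T$. For $t_k\le t<t_{k+1}$, the leapfrog recursion gives
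\begin{equation}\label{eq:resid}
r(t):=p_k-\cD_tx(t)=(v-\bar v)+\big(t_k+\tfrac\eta2-t\big)F+\eta\sum_{j\le k}\big[(t-t_j)\cD_tG_j-G_j\big].
\end{equation}
Since $\dot G-\cD_tG=\nabla^2f(x(t))\,r(t)$, we obtain
\begin{equation}\label{eq:transport}|\dot G-\cD_tG|\lesssim1+t^2\sqrt d\lesssim\sigma(t)\sqrt d.\end{equation}
Next let
\[z(t)=\int_0^\eta\big(\tfrac\eta2-s\big)G(t+s)\,ds,\qquad w(t)=\dot z(t)=\int_t^{t+\eta}G-\frac\eta2\big(G(t)+G(t+\eta)\big),\]
and write $z_k=z(t_k)$, $w_k=w(t_k)$. Then $D_k=\ip{w_k}{p_k}$. For both $y=z$ and $y=\eta w$,
\begin{equation}\label{eq:zw}
|y|\lesssim\eta^3\sqrt d,\qquad|\partial y|\lesssim\eta^2(t+\eta),\qquad|\dot y-\cD_ty|\lesssim\eta^2\sigma(t)\sqrt d\quad(t\ge\eta).
\end{equation}
The last bound uses \eqref{eq:transport} and $|(\cD_{t+s}-\cD_t)G(t+s)|\lesssim\eta\sqrt d/t$ for $s\le\eta$.

\begin{lemma}\label{lem:W}
Let $I\subset[0,K)$ be an interval of integers, let $c_k\in[0,1]$ be monotone on $I$, and put $W=\chi\sum_{k\in I}c_kw_k$. With $[W]:=\||\xi_a|^{1/2}\widehat W\|$,
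\[T^3\sqrt d\,\|W\|\lesssim\Gamma,\qquad\sqrt d\,[W]^2\lesssim\Gamma.\]
\end{lemma}
\begin{proof}
By summation by parts we may take $c_k=1$. Since $T\le\sqrt{\sigma(T)}$ and $\eta T^3d\,\sigma(T)\le\Gamma$, it suffices to prove the following with $S=T$:
\begin{equation}\label{eq:block}\|W\|^2\lesssim\eta^2S^2d\,\sigma(S),\qquad[W]^2\lesssim\eta S^3\sqrt d\,\sigma(S).\end{equation}
The indices $k<\sqrt d$ contribute $O(\eta^2d)$ to both $|W|$ and $|\partial W|$. This is acceptable because $T\ge\eta\sqrt d$. The right sides of \eqref{eq:block} grow geometrically over dyadic $S$. So it is enough to prove \eqref{eq:block} for $I\subset[m,2m]$ and $S=m\eta$, where $\sqrt d\le m\le K$. Put $\sigma=\sigma(S)$. Then $m^{-1/2}\le\sigma\le2$, since $m\le d$.

Let $y$ be $z$ or $\eta w$. For $t\asymp S$, the bounds \eqref{eq:zw} also hold for $\chi y$. On the Fourier side, $\cD_t$ is multiplication by $i\sqrt d(\xi_a/t+\xi_b)$. Integrating over $[t_k,t_{k+1}]$ shows that Lemma~\ref{lem:avg} applies with
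\[y_k=\frac{\widehat{\chi y(t_k)}}{\eta^3\sqrt d},\qquad\lambda=\frac{\sqrt d\,|\xi_a|}m,\qquad\theta_k=\sqrt d\left(\xi_a\log\frac{k+1}k+\eta\xi_b\right).\]
Taking $y=\eta w$ gives $\|\sqrt\lambda\,\widehat W\|\lesssim\eta S\sqrt{d\sigma}$. This proves the second bound of \eqref{eq:block}, and the first on the frequencies with $\lambda\ge1$.

For $\lambda\le1$, use \eqref{eq:zw} and $S+\sigma\lesssim\sqrt\sigma$ to write
\[\chi w_k=\frac{\sqrt d}{t_k}\partial_a(\chi z_k)+O\big(\eta^2\sqrt{d\sigma}\big).\]
The error terms sum to $O(\eta S\sqrt{d\sigma})$. The Fourier transform of the sum of the main terms has modulus $\frac\lambda\eta|\sum_k\frac mk\widehat{\chi z_k}|$. Since $\lambda\le\sqrt\lambda$ and the weights $m/k$ are monotone, Lemma~\ref{lem:avg} with $y=z$ bounds its norm on $\{\lambda\le1\}$ by $O(\eta S\sqrt{d\sigma})$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:mean}}

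In \eqref{eq:energy}, both $D_0$ and the last term are $O(\eta^2d)$. Let $k\ge1$. We have $w_k=\mathbf B_kp_k$ for the symmetric matrix $\mathbf B_k=\int_0^\eta(\frac\eta2-s)\nabla^2f(x(t_k+s))\,ds$. Similarly, $\cD_{t_k}z_k=\mathbf B_k\cD_{t_k}x_k+O(\eta^2\sqrt d/k)$. By the symmetry of $\mathbf B_k$,
\begin{equation}\label{eq:Dk}D_k=\ip{\cD_{t_k}z_k}{p_k}+\ip{w_k}{r(t_k)}+O(\eta^2d/k).\end{equation}
For any function $V$ with $|V|,|\partial V|\lesssim\sqrt d$, integration by parts gives
\begin{equation}\label{eq:ibp}\Big|\iint\chi^2\ip{\cD_{t_k}z_k}V\Big|\lesssim\eta^2d^{3/2}/k.\end{equation}
So the first and third terms of \eqref{eq:Dk} contribute $O(\Gamma\log d)$ in total.

For the second term we expand \eqref{eq:resid} at $t=t_k$. By the definition of $w_j$,
\[\eta\sum_{j\le k}(t-t_j)G_j=\int_0^t(t-s)G(s)\,ds-\sum_{j<k}(t-t_j)w_j+E_k.\]
Here $E_k$ is the integral of $G$ against a fixed signed measure on $[0,t]$ of total mass $O(\eta t)$, so $|\cD_tE_k|\lesssim1$. In the integral, write $\cD_t=\frac st\cD_s+(1-\frac st)\sqrt d\,\partial_b$. Replace $\cD_sG$ by $\dot G$ using \eqref{eq:transport}, and integrate by parts in $s$. The result is
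\[r(t_k)=V_k+V_k'+V_k''+O(1+T^4\sqrt d),\]
where
\begin{align*}
V_k&=\int_0^{t_k}\Big(\frac{2s}{t_k}-1\Big)G(s)\,ds-\eta\sum_{j\le k}G_j,\\
V_k'&=\sqrt d\int_0^{t_k}\frac{(t_k-s)^2}{t_k}\,\partial_bG(s)\,ds-\sqrt d\sum_{j<k}(t_k-t_j)\,\partial_bw_j,\\
V_k''&=-\sqrt d\sum_{1\le j<k}\Big(1-\frac jk\Big)\partial_aw_j.
\end{align*}
We pair each piece with $w_k$, sum over $k$, and integrate against $\chi^2$. The error term contributes $O(\eta T\sqrt d+\eta T^5d)=O(\Gamma)$, as $K\le d$.

\emph{The terms $V_k$.} We have $|V_k|\lesssim T^2\sqrt d$ and $|\partial V_k|\lesssim1$. Replace $w_k$ by $\cD_{t_k}z_k$ using \eqref{eq:zw}, at a total cost of $\eta^2T^2d\sum_k\sigma(t_k)\lesssim\Gamma\log d$. Then apply \eqref{eq:ibp}.

\emph{The terms $V_k'$.} Fix $s$ or $j$ and sum over $k$ first. The weights are monotone in $k$ and at most $T$. Moreover $\int_0^T|\partial_bG|+\sum_j|\partial_bw_j|\lesssim T^2$. By Cauchy--Schwarz and the first bound of Lemma~\ref{lem:W}, the contribution is $O(\Gamma)$.

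\emph{The terms $V_k''$.} Since $1-\frac jk=\sum_{j\le l<k}\frac j{l(l+1)}$,
\[\sum_k\ip{w_k}{V_k''}=-\sum_{1\le l<K}\frac{\sqrt d}{l+1}\Big\langle\sum_{k>l}w_k,\ \partial_a\sum_{j\le l}\frac jlw_j\Big\rangle.\]
Both inner sums are $O(\eta T\sqrt d)$, so moving one factor $\chi$ inside $\partial_a$ costs $O(\Gamma/l)$. By Plancherel's theorem, $|\iint\ip{W_1}{\partial_aW_2}|\le[W_1][W_2]$. The second bound of Lemma~\ref{lem:W} therefore makes the $l$th term $O(\Gamma/l)$. Summing over $l$ completes the proof.\hfill$\square$

\begin{corollary}\label{cor:acc}
If $\Gamma$ is at most a small constant and $K\eta^2d\le d^{1/5}$, then $\acc(x)\ge d^{-1/4}$ whenever $|\nabla f(x)|\le10\sqrt d$.
\end{corollary}
\begin{proof}
Draw $\bar v$ from $\gamma$ conditioned on $||\bar v|^2-d|+|\ip{\bar v}F|\le100\sqrt d$, an event of probability at least $\frac12$. Draw $(a,b)$ with density $\chi^2$. Then $\frac12(|v|^2-|\bar v|^2)=a\sqrt d+O(1)$, and the Jacobian of $\bar v\mapsto v$ is $(1+a/\sqrt d)^d\asymp e^{a\sqrt d}$. So the law of $v$ has density $O(1)$ with respect to $\gamma$.

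Under this law, $\E\Delta\le\frac1{100}\log d$ by Proposition~\ref{prop:mean}, and $|\Delta|\lesssim d^{1/5}$ by Fact~\ref{fact:gronwall}. By Markov's inequality, $\Delta\le1+\frac1{100}\log d$ with probability $\gtrsim d^{-1/5}$. Hence $\acc(x)\gtrsim d^{-0.21}$.
\end{proof}

\section{Mixing time upper bound for HMC}

In this section the Hessian eigenvalues lie in $[1/\kappa,1]$. Theorem~\ref{thm:upper} will follow from the next proposition, whose hypotheses we assume until Section~\ref{ssec:final}.

\begin{proposition}\label{prop:mix}
Suppose $K\le d$, $\eta^2d\le\log d$ and $d^{-1}\le T\le d^{-1/600}$. Suppose also that $\acc(x)\ge d^{-1/4}$ whenever $|\nabla f(x)|\le10\sqrt d$. Then the lazy chain has mixing time $O(T^{-2}(\kappa\log d+d^{7/2}))$ from every $e^d$-warm start.
\end{proposition}

Let $\cE(u)=\frac12\iint(u(x)-u(x'))^2\,\cT(x,dx')\,d\pis(x)$. Fix a set $A$ with $\pis(A)\le\frac12$, and let $g=\mathbf 1_A$. Then $\cE(g)$ is the flow out of $A$. We show that if this flow is small, $g$ is close to a function with small gradient. We do so first at the scale $r_0:=T/\sqrt d$, and then at the scale $T$.

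\subsection{Regularity at a small scale}

By Fact~\ref{fact:gronwall}, $\partial_xx_K=T^{-1}\partial_vx_K+O(T^2)$. Hence, for Lipschitz $u$,
\begin{equation}\label{eq:swap}\nabla_x[u(x_K)]=T^{-1}\nabla_v[u(x_K)]+O(T^2)\,|\nabla u(x_K)|.\end{equation}
The first term can be integrated by parts in $v$. This gives an inequality of Lasota--Yorke type \cite{LY73}; see \cite{Mon24} for related regularization estimates for ideal HMC.

\begin{lemma}\label{lem:crude}
Let $\overline{\acc}=\max\{\acc,d^{-1/4}\}$. There is a weakly differentiable $u:\R^d\to[0,1]$ such that $E:=(g-u)^2+r_0^2|\nabla u|^2$ satisfies $\int\overline{\acc}\,E\,d\pis\lesssim\cE(g)+e^{-9d}$.
\end{lemma}
\begin{proof}
Let $\omega=\min\{1,e^{-\Delta}\}$, and let $\gamma_x=\omega\gamma/\acc(x)$ be the law of $v$ given acceptance. The kernel $\cA u(x)=\E_{\gamma_x}u(x_K)$ is self-adjoint on $L^2(\acc\cdot\pis)$, and $\cE(u)=\ip u{u-\cA u}$. All norms in this proof are taken in this space.

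Put $\Lambda^2=d+|\nabla f|^2$. Fact~\ref{fact:gronwall} gives $\acc\ge e^{-O(\Lambda^2)}$. By Jensen's inequality,
\[\E_{\gamma_x}|v|^2\le4\log\E_{\gamma_x}e^{|v|^2/4}\le4\log\big(2^{d/2}/\acc(x)\big)\lesssim\Lambda(x)^2.\]
So the means of $|\nabla\log\omega|^2$ and $\Lambda(x_K)^2$ under $\gamma_x$ are also $O(\Lambda(x)^2)$. For $u\in C_c^\infty$, \eqref{eq:swap} and integration by parts give
\[\nabla\cA u=\E_{\gamma_x}\Big[\big(u(x_K)-\cA u\big)\Big(\nabla_x\log\omega+\frac{v-\nabla_v\log\omega}T\Big)\Big]+O(T^2)\,\cA|\nabla u|.\]
Let $N(u)=T\||\nabla u|/\Lambda\|$. By Cauchy--Schwarz,
\begin{equation}\label{eq:LY}N(\cA u)\lesssim T^2N(u)+\sqrt{\cE(u)}.\end{equation}
The quadratic form $N^2$ is closed on its natural domain. By truncation and mollification $C_c^\infty$ is a core, so \eqref{eq:LY} holds on the whole domain. For a large constant $\ell$, let $\Pi$ be the spectral projection of this form onto $[\ell^2,\infty)$.

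On the range of $\Pi$ we have $\sqrt{\cE(u)}\le\sqrt2\|u\|\le\sqrt2N(u)/\ell$, and so $N(\Pi\cA u)\le\frac12N(u)$. Thus $\|(\Pi\cA\Pi)^ju\|\le2^{-j}N(u)$ for a dense set of $u$. Since $\Pi\cA\Pi$ is self-adjoint, the spectral theorem gives $\|\Pi\cA\Pi\|\le\frac12$.

Write $g=h+u$ with $h=\Pi g$. Let $e=g-\cA g$, so that $\|e\|^2\le2\cE(g)$. Applying $\Pi$ and $1-\Pi$ to $g=e+\cA h+\cA u$ gives
\[\|h\|\le2\|e\|+\tfrac2\ell N(\cA u),\qquad N(u)\le\ell(\|e\|+\|h\|)+N(\cA u)\le3\ell\|e\|+3N(\cA u).\]
By \eqref{eq:LY}, $N(\cA u)\lesssim T^2N(u)+\|h\|+\sqrt{\cE(g)}$. All these quantities are finite. For $\ell$ large and $T$ small, the three inequalities give $\|h\|+N(u)\lesssim\sqrt{\cE(g)}$.

Finally, truncate $u$ to $[0,1]$. Multiply it by a $1$-Lipschitz cutoff that equals $1$ where $f-\min f\le20d$ and vanishes where $f-\min f\ge50d$. By Fact~\ref{fact:lc}(a), the cutoff differs from $1$ on a set of measure at most $e^{-9d}$. On its support $|\nabla f|\le10\sqrt d$, so $\overline{\acc}=\acc$ and $\Lambda\lesssim\sqrt d$ there.
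\end{proof}

\subsection{Localization}

We split $\pis$ into pieces as in the proximal sampler of \cite{LST21b}. Draw $x\sim\pis$ and $y\sim\mathcal N(x,d\,\id)$. Given $y$, the law of $x$ is $\pi_y\propto e^{-f_y}$, where $f_y(x)=f(x)+|x-y|^2/(2d)$. Call $y$ \emph{typical} if $\pi_y(|x-y|>10d)\le e^{-d}$. By Markov's inequality, $y$ is typical with probability at least $1-e^{-5d}$.

\begin{lemma}\label{lem:stat}
Let $y$ be typical, $(x,v)\sim\pi_y\otimes\gamma$, and $H_y=f_y+\frac12|v|^2$. With probability at least $1-d^{-10}$, the $K$ leapfrog steps for $f$ change each of $H$ and $H_y$ by at most $1$.
\end{lemma}
\begin{proof}
We first treat one step, by the moment method of \cite{WSC22,CG23}. Let
\[Z(x,v)=\int_0^\eta f(x+sv)\,ds-\frac\eta2\big(f(x)+f(x+\eta v)\big),\qquad B(x,v)=\ip v{\nabla_xZ}.\]
Then $D_0=B(x,p_0)$. Direct differentiation gives
\[|\nabla_xB|\lesssim\eta|v|,\qquad|\nabla_vB|,|\nabla_xZ|\lesssim\eta^2|v|,\qquad|\nabla_vZ|\lesssim\eta^3|v|.\]
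For even $p$, integrate by parts in $v$ and then in $x$:
\[\E B^p=\E\big[B^{p-1}\ip{\nabla f_y}{\nabla_vZ}\big]+(p-1)\,\E\big[B^{p-2}\big(\ip{\nabla_vB}{\nabla_xZ}-\ip{\nabla_xB}{\nabla_vZ}\big)\big].\]
For $p\le d$, the $L^{2p}$ norms of $|v|$ and $|\nabla f_y|$ are $O(\sqrt d)$, by Fact~\ref{fact:lc}(a). H\"older's inequality gives $\|B\|_p\lesssim\eta^3d+\eta^2\sqrt{pd}$. Take $p\asymp\log d$. Then w.h.p.
\[B=\tO(\eta),\qquad|v|,|\nabla f(x)|\lesssim\sqrt d,\qquad|x-y|\le10d,\qquad\ip{x-y}v=\tO(d).\]
On this event, one step changes $H$ by $B+O(\eta^3d)=\tO(\eta)$. It changes $|x-y|^2/(2d)$ by $\tO(\eta)$ as well.

Let $\mathcal B$ be the set of $(x,v)$ from which one step changes $H$ or $H_y$ by more than $1/K$. Since $T\le d^{-1/600}$, we have shown that $\mathcal B$ has measure $O(d^{-20})$. Consider the points whose trajectory first meets $\mathcal B$ at step $k<K$. The first $k$ steps map them into $\mathcal B$, preserving volume and changing $H_y$ by at most $1$. So they also have measure $O(d^{-20})$. Sum over $k$.
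\end{proof}

Let $m(y)=\pi_y(A)$ and $m_*=\min\{m,1-m\}$. With $E$ as in Lemma~\ref{lem:crude}, define
\[\Phi_y=\int\overline{\acc}\,E\,d\pi_y+\iint|g(x)-g(x')|\,\cT(x,dx')\,d\pi_y(x).\]
Then $\E_y\Phi_y\lesssim\cE(g)+e^{-9d}$.

\begin{lemma}\label{lem:local}
For every $y$, $m_*(y)\lesssim d^{5/4}T^{-1}\Phi_y$. For typical $y$, $m_*(y)\lesssim\sqrt d\,T^{-1}(\Phi_y+d^{-9})$.
\end{lemma}
\begin{proof}
Let $J(\psi,r)=\int(|g-\psi|+r|\nabla\psi|)\,d\pi_y$. The measure $\pi_y$ is $\frac1d$-strongly logconcave. By Fact~\ref{fact:lc}(c), for every $\psi$ and every $r\le1$,
\begin{equation}\label{eq:cheeger}m_*(y)\lesssim\sqrt d\,r^{-1}J(\psi,r).\end{equation}
Let $\cl(t)=\min\{1,\max\{0,3t-1\}\}$ and $\psi=\cl(u)$, with $u$ from Lemma~\ref{lem:crude}. Both $g-\psi$ and $\nabla\psi$ vanish where $|g-u|<\frac13$. Hence
\[|g-\psi|+r_0|\nabla\psi|\lesssim\min\{E,\sqrt E\}.\]
In particular $J(\psi,r_0)\lesssim d^{1/4}\Phi_y$, which gives the first claim.

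Now let $y$ be typical. Lemma~\ref{lem:stat} has three consequences. First, $\pi_y(\acc<\frac14)\lesssim d^{-10}$. Second, $\iint|g(x)-g(x')|\,\cP(x,dx')\,d\pi_y\le e\Phi_y+d^{-10}$. Third, by volume preservation, every $h\ge0$ satisfies
\[\int\cP h\,d\pi_y\le e\int h\,d\pi_y+d^{-10}\|h\|_\infty.\]
On $\{\acc<\frac14\}$ use $\sqrt E\le\overline{\acc}\,E+d^{1/4}$. This gives $J(\psi,r_0)\lesssim\Phi_y+d^{-9}$. Let $u_0=P_{r_0^2}\psi$, where $P_t$ is the Langevin semigroup of $\pi_y$. By Fact~\ref{fact:lc}(b), $u_0$ is $r_0^{-1}$-Lipschitz and $J(u_0,r_0)\lesssim J(\psi,r_0)$.

Define $u_{j+1}=\cl(\cP u_j)$ and $r_{j+1}=\min\{T,r_j/T^2\}$. Put $h_j(x)=\E_v|g(x)-u_j(x_K)|$. This equals $|g-\cP u_j|(x)$, because $g$ is an indicator and $0\le u_j\le1$. By \eqref{eq:swap} and Gaussian integration by parts,
\[|\nabla\cP u_j|\le T^{-1}\big|\E_v[(u_j(x_K)-g(x))\,v]\big|+O(T^2)\,\cP|\nabla u_j|\le T^{-1}\sqrt{h_j}+O(T^2)\,\cP|\nabla u_j|.\]
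Since $\nabla u_{j+1}=0$ where $h_j<\frac13$, we get
\[|g-u_{j+1}|\le3h_j,\qquad|\nabla u_{j+1}|\lesssim T^{-1}h_j+T^2\,\cP|\nabla u_j|.\]
By induction, every $u_j$ is $r_0^{-1}$-Lipschitz. Integrating, and using the second and third consequences above,
\[J(u_{j+1},r_{j+1})\lesssim J(u_j,r_j)+\Phi_y+d^{-9}.\]
As $T\le d^{-1/600}$, we have $r_{150}=T$. Apply \eqref{eq:cheeger} to $u_{150}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:mix}}

We first show that
\begin{equation}\label{eq:profile}
\cE(\mathbf 1_A)+e^{-5d}\gtrsim\pis(A)\,\Psi(\pis(A)),\qquad\Psi(p):=T\min\left\{d^{-5/4},\sqrt{\frac{\log(1/p)}{\kappa+d}}\right\}.
\end{equation}
If $\E m_*\ge\pis(A)/6$, this follows from the first bound of Lemma~\ref{lem:local}. Otherwise let $Y=\{m>\frac34\}$. Since $\frac34\mathbf 1_Y\le m\le\mathbf 1_Y+3m_*$, the probability of $Y$ lies between $\frac12\pis(A)$ and $\frac43\pis(A)$.

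We have $\nabla m=\frac1d\mathrm{Cov}_{\pi_y}(g,x)$, and the covariance matrix of $\pi_y$ is at most $d\,\id$. So $|\nabla m|\le\frac1{2\sqrt d}$. Every $y\notin Y$ within distance $\sqrt d$ of $Y$ therefore has $m_*(y)\ge\frac14$. By Fact~\ref{fact:lc}(c,d), such $y$ have probability
\[\gtrsim\pis(A)\min\left\{1,\sqrt{\frac{d\log(1/\pis(A))}{\kappa+d}}\right\}.\]
Each typical one has $\Phi_y\gtrsim T/\sqrt d$, by the second bound of Lemma~\ref{lem:local}. This proves \eqref{eq:profile}.

We finish with the spectral profile argument of \cite{GMT06}. Suppose $0\le h\le e^d$, $\pis(h>0)\le p\le\frac12$, and $\|h\|^2\ge\frac18$ in $L^2(\pis)$. Apply \eqref{eq:profile} to the sets $\{h^2>t\}$ and integrate over $t\le e^{2d}$. By Cauchy--Schwarz,
\[\Psi(p)\|h\|^2\lesssim\sqrt{\cE(h)}\,\|h\|+e^{-3d},\qquad\text{and so}\qquad\cE(h)\gtrsim\Psi(p)^2\|h\|^2.\]
Let $\rho_n\le e^d$ be the density with respect to $\pis$ of the lazy chain after $n$ iterations, and let $V_n$ be its variance. Laziness gives $V_n-V_{n+1}\ge\frac12\cE(\rho_n)$. If $V_n\ge8$, take $h=(\rho_n-V_n/4)_+$ and $p=4/V_n$. If $\frac14\le V_n<8$, subtract a median from $\rho_n$, let $h$ be whichever of the positive and negative parts has the larger norm, and take $p=\frac12$. In both cases $\|h\|^2\ge V_n/2$ and $\cE(h)\le\cE(\rho_n)$. Hence
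\[V_{n+1}\le V_n\left(1-cT^2\min\left\{d^{-5/2},\frac{\log(2+V_n)}{\kappa+d}\right\}\right).\]
Since $V_0\le e^d$, we reach $V_n\le\frac14$ within $O(T^{-2}(d^{7/2}+(\kappa+d)\log d))$ iterations. The total variation distance is then at most $\frac14$.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:upper}}\label{ssec:final}

Let $c$ be a small constant. If $K\le\sqrt d$, choose $\eta$ so that $K\eta^2d=c\log d$. By Fact~\ref{fact:gronwall}, $|\Delta|\le\frac15\log d$ whenever $|\nabla f(x)|\le10\sqrt d$ and $|v|\le2\sqrt d$. So Proposition~\ref{prop:mix} applies, with $K/T^2=d/(c\log d)$. The cost is $O((\kappa+d^{7/2})d)$.

If $\sqrt d\le K\le d^{0.99}$, choose $\eta$ so that $T^2=cK/R(K)$. Then $T^2\le(K/d)^{1/3}\le d^{-1/300}$, and
\[\eta^2d^{3/2}=\frac{c\,d^{3/2}}{KR(K)}\le c,\qquad\eta T^5d=\frac{c^3K^2d}{R(K)^3}\le c^3,\qquad K\eta^2d=\frac{c\,d}{R(K)}\le d^{1/5}.\]
By Corollary~\ref{cor:acc}, Proposition~\ref{prop:mix} applies, with $K/T^2=R(K)/c$.\hfill$\square$

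\section{Conclusion}

For large $\kappa$, we have determined the worst-case cost of MALA from an exponentially warm start up to a constant, and that of optimally tuned HMC up to a logarithm. We close with two questions that our arguments do not settle.

\paragraph{Small condition numbers.} For $\kappa<d^{7/2}$ our bounds on optimally tuned HMC do not match. For bounded $\kappa$, the optimal exponent of $d$ lies between $\frac56$ and $1$. The proof of Theorem~\ref{thm:small} shows that the answer there depends on the fluctuations of the energy error as well as its mean.

\paragraph{Specific starts.} As in \cite{LST21}, our starting distributions are chosen after the parameters of the algorithm. We do not know whether the same lower bounds hold from the Gaussian $\mathcal N(x^*,\kappa^{-1}\id)$ centered at the mode.

\end{document}
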